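\documentclass[aps,prb,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Set}{\mathcal{S}}

\begin{document}

\title{From skyrmion liquids to skyrmion gases: a protected Landau level and an exactly quantized Hall effect on the kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electrons coupled to a skyrmion crystal form Landau levels. Simulations of a kagome magnet have shown that, at low doping, traces of these levels survive in the skyrmion liquid and fade in the gas, which suggested that they require closely packed skyrmions [F.~A.~G\'omez Albarrac\'in \textit{et al.}, arXiv:2311.08468]. Here we treat the same Kondo lattice analytically, for skyrmions that are large compared with the lattice constant. We first prove that the Dirac point at filling $1/6$ carries a Landau level that needs neither order, nor close packing, nor a uniform emergent field. It holds exactly two states per skyrmion and lies between two gaps with $\sigma_{xy}=\pm e^2/h$. We bound these gaps from below through a classical trapping problem; the bound is optimal up to a constant for evenly spread skyrmions. We then turn to an infinite random fluid, where rare voids close both gaps. With weak impurities they become mobility gaps, in which $\sigma_{xy}$ is exactly quantized with probability one. For hard-core skyrmions of radius $R$ this holds down to packing fractions of order $(\ln R/R)^2$. Finally, we prove that packing is indeed necessary at low doping, where strong dilution destroys the Landau levels even in a perfect crystal.
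\end{abstract}

\maketitle

\section{Introduction}

An electron whose spin follows a magnetic texture sees each skyrmion as one quantum of emergent magnetic flux \cite{Nagaosa}. In a skyrmion crystal this flux splits the spectrum into subbands resembling Landau levels, and the topological Hall conductivity is quantized in the gaps between them. This has been shown numerically on the square lattice \cite{Hamamoto} and near the Dirac point of the honeycomb lattice \cite{Lado,Gobel}. These calculations rely on the periodicity of the texture.

Skyrmion crystals can however melt \cite{Huang}. On the kagome lattice, a neighboring chiral spin liquid even allows the skyrmion density to be tuned with temperature, from a solid to a liquid and then to a gas \cite{Rosales}. G\'omez Albarrac\'in, Rosales, Udagawa, Pujol and Jaubert coupled these textures to itinerant electrons \cite{Source}. At low doping, in samples of about thirty skyrmions, they found rounded Hall steps and oscillations of the density of states in the liquid, which essentially vanish in the gas. They attributed this to a nearly uniform emergent field in the liquid, and proposed that packed configurations might be necessary. More recent numerical work has addressed skyrmions on a quasicrystal \cite{Chinellato} and a disordered skyrmion phase of a kagome metal \cite{Jena}. To our knowledge, exact quantization has not been established for a skyrmion liquid or gas, and the role of packing has remained a conjecture.

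A natural place to look is the Dirac point. The zero modes of the continuum Dirac operator tolerate a non-uniform field \cite{AC}, which is the accepted reason for the robustness of the zeroth Landau level of graphene \cite{Kailasvuori,Kawarabayashi}. In the continuum it is also known that these modes can be isolated by a gap, and that arbitrarily large field-free regions close it \cite{Rozenblum}. On the honeycomb lattice, Hall quantization has been proved for a uniform field with weak potential disorder \cite{BeckerHan}. These results do not cover a skyrmion fluid. Its field fluctuates at least as much as its mean, and the texture also modulates the hopping amplitudes and mixes valleys and spins. Moreover, a thermal fluid does contain arbitrarily large voids.

In this paper we overcome these difficulties for large skyrmions. After mapping the kagome problem onto the honeycomb lattice, we give a criterion for an arbitrary texture to produce an isolated Landau level with quantized Hall conductivity on both sides (Theorem~\ref{th:gap}). We check it for liquid and gaseous arrangements. We then prove exact quantization in an infinite random fluid that has no spectral gap (Theorem~\ref{th:fluid}). Lastly, we prove that dilution removes the Landau levels at low doping (Theorem~\ref{th:low}). The proposal of Ref.~\cite{Source} is thus correct in the regime where it was made, but it does not extend to the Dirac filling.

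\section{The model}
\label{sec:model}

We take the kagome Kondo lattice of Ref.~\cite{Source}, with frozen unit spins $\Sp_i$, and include a scalar impurity potential $|V_i|\le w$:
\begin{equation}
H=-t\sum_{\langle ij\rangle}\big(c_i^\dagger c_j+c_j^\dagger c_i\big)
+\sum_i c_i^\dagger\Big[\frac{J_K}{2}\,(1-\Sp_i\cdot\bm\sigma)+V_i\Big]c_i .
\label{eq:H}
\end{equation}
Here $c_i$ has two spin components, and $H$ will denote the one-particle matrix. We set $t$ and the Bravais lattice constant to $1$, and allow any $J_K\ge6$ (Ref.~\cite{Source} uses $J_K=100$). For $N_c$ unit cells and $Q$ skyrmions, we write $n=N_{\rm el}/6N_c$ and $n_{\rm Sk}=Q/6N_c$. In the clean ferromagnet, the spin-aligned bands cover $[-4,2]$ and have a Dirac point at $E=-1$, $n=1/6$.

We describe a configuration by a slowly varying unit vector field $\mv(\rv)$, dressed by short-distance fluctuations:
\begin{equation}
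|(\hat{\mathbf e}\cdot\nabla)\mv|\le\epsilon\ \text{ in every direction }\hat{\mathbf e},
\qquad \angle\big(\Sp_i,\mv(\rv_i)\big)\le\delta .
\label{eq:texture}
\end{equation}
For skyrmions of radius $R$ one has $\epsilon\sim1/R$. Apart from the bound $\delta$ the dressing is arbitrary. It may be, for instance, any configuration of a weakly canted chiral spin liquid. The emergent field and the small parameter of the problem are
\begin{equation}
b=\tfrac12\,\mv\cdot(\partial_x\mv\times\partial_y\mv),\qquad \eta=\epsilon^2+\delta^2+w .
\end{equation}
Note that $|b|\le\epsilon^2/2$. We orient the plane so that a skyrmion carries flux $+2\pi$.

We work on the infinite lattice. A finite sample with periodic boundaries is included by repeating it, which amounts to considering all twisted boundary conditions at once. In units of $e^2/h$, the zero-temperature Kubo formula reads
\begin{equation}
\sigma_{xy}=2\pi i\,{\rm Tr}\,P\big[[P,\Theta_x],[P,\Theta_y]\big],
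\label{eq:Kubo}
\end{equation}
where $P$ is the Fermi projector and $\Theta_x,\Theta_y$ project on half-planes. We fix the overall sign so that the St\v{r}eda formula \cite{Streda} is $\sigma_{xy}=\partial N_{\rm el}/\partial Q$.

We use the following known facts \cite{ASS,AG,EGS}. Suppose that $\|P(x,y)\|$, or its disorder average, decays exponentially with the distance between sites $x$ and $y$. Then Eq.~(\ref{eq:Kubo}) is an absolutely convergent sum of products of three elements of $P$. Its value is (almost surely) an integer, independent of the origin. If the matrix elements of $H$ vary continuously, the decay stays uniform and $E_F$ is not an eigenvalue, then $\sigma_{xy}$, or its average, is continuous by dominated convergence (see also Ref.~\cite{Richter}). In particular, $\sigma_{xy}$ is constant as long as a spectral gap stays open.

Throughout, $C$ and $c$ are positive constants that may change from line to line and depend only on parameters shown as subscripts. The symbol $O(x)$ is a number, vector or operator of norm at most $Cx$.

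\section{Mapping onto the honeycomb lattice}
\label{sec:map}

The centers $\mu$ of the kagome triangles form a honeycomb lattice, with one kagome site in the middle of each bond. We use this line-graph structure \cite{Mielke} to separate the Berry phase from all other effects of the texture.

Choose spinors $\xi_\mu$ and $\xi_i$ along $\mv$ at the centers and at the sites. Parallel transport along the segment from $i$ to an adjacent center $\mu$ turns $\xi_i$ into $A_{\mu i}\,\xi_\mu$, with $|A_{\mu i}|=1$. Setting $A_{\mu i}=0$ otherwise, we define
\begin{equation}
H_b=2-A^\dagger A,\qquad \D=AA^\dagger-3 .
\end{equation}
The first operator is a kagome hopping Hamiltonian. The second is a honeycomb hopping operator with unit amplitudes and flux $\Phi=\int_{\rm hex}b$ through each hexagon. Since $A^\dagger A$ and $AA^\dagger$ have the same nonzero spectrum, $H_b$ has the spectrum of $-1-\D$, apart from a flat band at $E=2$. For a general bounded function $b$, the same symbols refer to any choice of phases with these fluxes.

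Let $\chi_i$ be the spinor along $\Sp_i$ obtained by transporting $\xi_i$ along the geodesic from $\mv(\rv_i)$. In the local basis $(\chi_i,\chi_i^\perp)$, the Hamiltonian has blocks $H_{++}$, $H_{+-}$, $H_{-+}$ and $H_{--}$. For a bond $ij$ of triangle $\mu$, the path
\[
\Sp_j\to\mv(\rv_j)\to\mv(\rv_\mu)\to\mv(\rv_i)\to\Sp_i
\]
on the sphere has length at most $L=\epsilon+2\delta$. A transported spinor, parametrized by arc length $s$, obeys $\langle\xi|\dot\xi\rangle=0$ and $\|\dot\xi\|=1/2$. Hence
$|\partial_s\langle\xi(0)|\xi(s)\rangle|=|\langle\xi(0)-\xi(s)|\dot\xi(s)\rangle|\le s/4$, and
\begin{equation}
\big|\langle\chi_i|\chi_j\rangle-A^*_{\mu i}A_{\mu j}\big|\le L^2/8,\qquad
|\langle\chi_i^\perp|\chi_j\rangle|\le L/2 .
\label{eq:bond}
\end{equation}
Each site has four neighbors, and $L^2\le5(\epsilon^2+\delta^2)$. For $w\le1$ we therefore have
\begin{equation}
|b|\le20\eta,\qquad \|H_{++}-H_b\|\le20\eta,\qquad \|H_{+-}\|^2\le20\eta,\qquad H_{--}\ge1 .
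\label{eq:adm}
\end{equation}
We call \emph{admissible} for $b$ any bounded nearest-neighbor Hamiltonian, with hopping matrices of norm at most $1$, that satisfies Eq.~(\ref{eq:adm}).

Everything except the flux is thus of order $\eta$. This is no help at the bottom of the band, where the Landau spacing is itself at most of order $\epsilon^2$. At the Dirac point the spacing can be of order $\epsilon$, and we now show that the fluctuations of $b$ need not destroy it.

\section{Landau level formation in an arbitrary texture}

\subsection{A criterion for the gap}

The texture enters through a single number,
\begin{equation}
\lambda[b]=\inf_{g}\ \frac{\int\big(\tfrac12|\nabla g|^2+b\,g^2\big)\,d^2r}{\int g^2\,d^2r},
\label{eq:lambda}
\end{equation}
where $g$ is real. For $b\ge0$, this is the slowest decay rate of a Brownian particle that the skyrmions absorb at the local rate $b$. The criterion below also allows $b$ to change sign.

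\begin{theorem}
\label{th:gap}
There is an absolute constant $C_0$ with the following property. Let $H$ be given by Eqs.~(\ref{eq:H}) and (\ref{eq:texture}), or more generally be admissible for $b$. Let $0<\lambda\le\lambda[b]$, and assume that
\begin{equation}
\Delta\equiv\tfrac{\sqrt3}{2}\sqrt\lambda>2C_0\eta .
\label{eq:Delta}
\end{equation}
(i) $H$ has no spectrum in the two intervals $C_0\eta<|E+1|<\Delta-C_0\eta$.\\
(ii) $\sigma_{xy}=+1$ in the upper interval and $\sigma_{xy}=-1$ in the lower one.\\
(iii) A periodic sample with total flux $2\pi Q$ has exactly $2Q$ states between the two gaps, which lie at the fillings $n=\frac16\pm n_{\rm Sk}$.
\end{theorem}

Since $\lambda[b]\le\sup b\le20\eta$, condition (\ref{eq:Delta}) forces $\eta$ and $\Delta$ to be small when $C_0$ is large. For a uniform field, the first Landau level is at distance $\sqrt{3b/2}$ from the Dirac point, so the bound loses only a factor $\sqrt2$ in that case.

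\subsection{The gap of the honeycomb operator}

In the continuum, the square of the Dirac operator has two components $\frac34(\bm\Pi^2\pm b)$. A state of nonzero energy has equal weight on both, and the diamagnetic inequality bounds the first one from below. On the lattice, the two valleys are coupled and their indices cancel. The next lemma shows that the argument nevertheless survives, without any assumption on the derivatives of $b$.

\begin{lemma}
\label{lem:honey}
Let $|b|\le\phi\le1$ and $0<\lambda\le\lambda[b]$. Then $\D$ has no spectrum in $C\phi<|E|<\Delta-C\phi$.
\end{lemma}

\begin{proof}
Write $\D=T_1+T_2+T_3$, where $T_j$ contains the bonds of direction $j$, so that $T_j=T_j^\dagger=T_j^{-1}$. The unitary operators $W_1=T_2T_3$, $W_2=T_3T_1$ and $W_3=T_1T_2$ hop within each triangular sublattice. They satisfy
\begin{equation}
\D^2=3+\sum_j(W_j+W_j^\dagger),\qquad W_1W_2W_3=1,\qquad W_3W_2W_1=(T_1T_2T_3)^2=e^{-i\Phi}.
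\label{eq:alg}
\end{equation}
Here $\Phi$ multiplies the amplitude at $\mu$ by the flux of one adjacent hexagon, which we call the hexagon of $\mu$. Each hexagon occurs once per sublattice. The loop has the same orientation on both sublattices, because a rotation by $\pi$ exchanges them. We number the directions so that the sign is as written.

The relation $T_kW_j=W_j^\dagger T_k$ is exact for $k\ne j$. By Eq.~(\ref{eq:alg}) it holds up to $O(\phi)$ for $k=j$. For any fixed Laurent polynomial $p$, it follows that
\begin{equation}
[W_j,W_k]=O(\phi),\qquad [\D^2,T_k]=O(\phi),\qquad \D\,p(W_1)=p(W_1^\dagger)\,\D+O(\phi).
\label{eq:comm}
\end{equation}

The spectrum of $\D$ is symmetric and $\Delta\le\sqrt\phi$. It is therefore enough to take a spectral point $E$ with $C_1\phi\le E\le\sqrt\phi$, for a large constant $C_1$, and show that $E\ge\Delta-C\phi$. Let $\psi$ be a unit vector in the spectral subspace $[E-\phi,E+\phi]$. Then $\D\psi=E\psi+O(\phi)$ and $\D^2\psi=O(\phi)$.

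\emph{Step 1: selecting one component.} With $\omega=e^{2\pi i/3}$, set
\[
f=(W_1-\omega^*)^2\psi,\qquad \tilde f=(W_1^\dagger-\omega^*)^2\psi .
\]
On the unit circle $|x-\omega|+|x-\omega^*|\ge\sqrt3$, so $\|f\|^2+\|\tilde f\|^2\ge9/8$. Take the expectation in $\psi$ of the last relation of Eq.~(\ref{eq:comm}), with $p(x)=(x^{-1}-\omega)^2(x-\omega^*)^2$. This gives $E\|f\|^2=E\|\tilde f\|^2+O(\phi)$. For $C_1$ large enough, we deduce that $\|f\|^2\ge1/2$ and $E\|\tilde f\|\le E\|f\|+C\phi$. Equation~(\ref{eq:comm}) also gives $\D f=E\tilde f+O(\phi)$, whence
\begin{equation}
\|\D f\|\le E\|f\|+C\phi .
\label{eq:upper}
\end{equation}

\emph{Step 2: $f$ varies slowly.} Define $X_j=\omega^*W_j$ and the covariant differences $d_j=1-X_j$. We claim that
\begin{equation}
\|d_jd_kf\|\le C\phi .
\label{eq:dd}
\end{equation}
Let $U,U',U''$ denote products of a bounded number of $T$'s. By Eq.~(\ref{eq:comm}), the vector $v=U''\psi$ obeys $\|\D^2v\|\le C\phi$, and hence $\|\D v\|^2\le C\phi$. Commuting $\D^2$ through $U'$, we obtain
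\begin{equation}
\|\D U'\D v\|^2=\langle\D v,U'^\dagger\D^2U'\,\D v\rangle\le\|\D^2v\|^2+C\phi\|\D v\|^2\le C\phi^2 .
\label{eq:two}
\end{equation}
Next, with $Z=1+W_1+W_1^\dagger$, direct multiplication gives the exact identities
\begin{gather*}
Z=\D(T_2+T_3)-T_1\D,\qquad (W_1-\omega)(W_1-\omega^*)=W_1Z,\\
W_2-W_1=T_3\D-Z,\qquad W_3-W_1=\D T_2-Z .
\end{gather*}
Since $d_j=-\omega^*(W_j-\omega)$, each operator $Y_j=d_j(W_1-\omega^*)$ is a fixed linear combination of terms $U\D U'$. By Eq.~(\ref{eq:comm}), $d_jd_kf=Y_jY_k\psi+O(\phi)$. Every term of $Y_jY_k\psi$ is bounded by Eq.~(\ref{eq:two}), which proves Eq.~(\ref{eq:dd}).

\emph{Step 3: lower bound.} The first relation of Eq.~(\ref{eq:alg}) can be written as
\[
\D^2=\tfrac12\sum_jd_j^\dagger d_j+\tfrac{\sqrt3}{2}\,\mathcal A,\qquad \mathcal A=i\sum_j(X_j-X_j^\dagger).
\]
Using $X_3^\dagger=X_1X_2$, and then $d_j+d_j^\dagger=d_j^\dagger d_j$, one finds
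\[
\mathcal A=i\,(d_2^\dagger d_1^\dagger-d_1d_2)=i[d_2,d_1]+i\,d_2^\dagger(d_1^\dagger-d_2)d_1,
\qquad [d_2,d_1]=X_3^\dagger(e^{-i\Phi}-1).
\]
Put $\|df\|^2=\sum_j\|d_jf\|^2$. As $X_3f=f-d_3f$, the commutator term has expectation $\langle f,\Phi f\rangle+O(\phi\|df\|+\phi^2)$. The other term is $O(\phi\|df\|)$, by Eq.~(\ref{eq:dd}) and $d_1^\dagger=-X_1^\dagger d_1$. Thus
\begin{equation}
\|\D f\|^2\ge\tfrac12\|df\|^2+\tfrac{\sqrt3}{2}\langle f,\Phi f\rangle-C\phi\|df\|-C\phi^2 .
\label{eq:W}
\end{equation}

Let $g_\alpha$ be the piecewise linear interpolation of $|f|$ on sublattice $\alpha=1,2$. Replacing $f$ by $|f|$ and dropping the phases can only decrease the differences, so
\[
\|df\|^2\ge\sqrt3\sum_\alpha\int|\nabla g_\alpha|^2 .
\]
In the $L^2$ norm, $g_\alpha$ is within $C\|df\|$ of the step function equal to $|f(\mu)|$ on the hexagon of $\mu$. The hexagons have area $\sqrt3/2$, so
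\[
\langle f,\Phi f\rangle=\sum_\alpha\int b\,g_\alpha^2+O(\phi\|df\|),\qquad
\sum_\alpha\int g_\alpha^2=\tfrac{\sqrt3}{2}\|f\|^2+O(\|df\|).
\]
We now apply Eq.~(\ref{eq:lambda}) to half of the first term of Eq.~(\ref{eq:W}) together with the second term. Since $\lambda\le\phi$, this gives
\[
\|\D f\|^2\ge\Delta^2\|f\|^2+\tfrac14\|df\|^2-C\phi\|df\|-C\phi^2\ge\Delta^2\|f\|^2-C\phi^2 .
\]
Comparing with Eq.~(\ref{eq:upper}) and using $\|f\|^2\ge1/2$, we conclude that $E\ge\Delta-C\phi$.
\end{proof}

\subsection{Hall conductivity and number of states}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
For $E\le0$, the operator $H-E$ is invertible whenever the Schur complement
\[
H_{++}-E-H_{+-}(H_{--}-E)^{-1}H_{-+}
\]
is. By Eq.~(\ref{eq:adm}), this differs from $H_b-E$ by at most $40\eta$. Lemma~\ref{lem:honey} with $\phi=20\eta$ then proves (i).

For (ii) and (iii), we deform $H$ in two stages. We first interpolate linearly to $H_b\oplus H_{--}$, which preserves Eq.~(\ref{eq:adm}). We then spread the flux,
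\[
b_\tau=(1-\tau)\,b+\tau\bar b,\qquad 0\le\tau\le1,
\]
with $\bar b$ constant. In general we take $\bar b=\lambda$. For a periodic sample we take instead the mean of $b$, which is at least $\lambda$, as a slowly varying $g$ in Eq.~(\ref{eq:lambda}) shows. The deformation is realized by bond phases $e^{i\tau a}$, where $a$ has circulation $\int_{\rm hex}(\bar b-b)$. In a periodic sample these circulations sum to zero, so $a$ can be chosen periodic.

As an infimum of affine functions, $\lambda[b]$ is concave in $b$. Hence
\[
\lambda[b_\tau]\ge(1-\tau)\lambda[b]+\tau\bar b\ge\lambda .
\]
By (i), both gaps stay open throughout, for every twist of the boundary conditions. Neither $\sigma_{xy}$ nor the number of states below each gap can change.

It remains to treat a small uniform flux $\Phi=\frac{\sqrt3}{2}\bar b$, for which the answer is known \cite{Hatsugai,BeckerHan}. Near zero, the spectrum of $\D$ consists of narrow Landau bands, at $\pm(\sqrt3\,k\Phi)^{1/2}$ to leading order ($k=0,1,\dots$). Each holds $\Phi/\pi$ states per unit cell. Lemma~\ref{lem:honey} with $\lambda=\phi=\bar b$ shows that our two gaps lie in those adjacent to the band $k=0$. By the symmetry of the spectrum, $H_{\bar b}$ has $1\pm\Phi/2\pi$ states per cell below them. The St\v{r}eda formula gives $\sigma_{xy}=\pm1$, and a periodic sample has $N_c\pm Q$ states below the two gaps.
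\end{proof}

\section{From the liquid to the gas}
\label{sec:gas}

We now estimate $\lambda[b]$ for actual arrangements of skyrmions, writing $\epsilon=\kappa/R$ with $\kappa$ fixed. An example is the axisymmetric skyrmion whose polar angle is $\pi(1-s/R)$ at distance $s\le R$ from its center. It has $\kappa=\pi$ and a field of one sign, whatever its helicity. The estimate is of the type familiar from diffusion among small absorbers \cite{Rauch}.

\begin{lemma}
\label{lem:cell}
Let a convex region $\Omega$ contain a disc $\Omega_0$ of radius $R$, and lie within distance $r$ of its center. Assume that $0\le b\le\kappa^2/R^2$ on $\Omega$ and $\int_{\Omega_0}b\ge\pi$. Then every $g$ satisfies
\begin{equation}
\int_\Omega g^2\le C_\kappa\,r^2\ln(2r/R)\int_\Omega\big(\tfrac12|\nabla g|^2+b\,g^2\big).
\label{eq:cell}
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar g$ be the mean of $g$ on $\Omega_0$. The Poincar\'e inequality gives $\int_{\Omega_0}(g-\bar g)^2\le CR^2\int_{\Omega_0}|\nabla g|^2$. We also have $\pi\bar g^2\le2\int_{\Omega_0}bg^2+2\int_{\Omega_0}b(g-\bar g)^2$. Together these imply
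\[
R^{-2}\int_{\Omega_0}g^2\le C_\kappa\int_{\Omega_0}\big(|\nabla g|^2+bg^2\big).
\]
On a ray from the center, for $R/2<s'<R<s$, the Cauchy--Schwarz inequality gives
\[
g(s)^2\le2g(s')^2+2\ln(2r/R)\int_{\text{ray}\cap\Omega}|\partial_ug|^2\,u\,du .
\]
Average over $s'$ with weight $s'ds'$, and integrate over $s\,ds$ and over the angle. The result is
\[
\int_{\Omega\setminus\Omega_0}g^2\le Cr^2\Big[R^{-2}\int_{\Omega_0}g^2+\ln(2r/R)\int_\Omega|\nabla g|^2\Big],
\]
and Eq.~(\ref{eq:cell}) follows.
\end{proof}

Summing Eq.~(\ref{eq:cell}) over the Voronoi cells of the skyrmions, we obtain the following.

\begin{corollary}
\label{cor:arr}
Let $b\ge0$. Suppose that there are disjoint discs of radius $R$, each carrying flux at least $\pi$, such that every point is within distance $r$ of a center. Then Theorem~\ref{th:gap} applies with
\begin{equation}
\Delta=\frac{c_\kappa}{r\sqrt{\ln(2r/R)}},
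\label{eq:gapgas}
\end{equation}
provided that this exceeds $2C_0\eta$.
\end{corollary}

The arrangement matters only through the radius $r$ of its largest void. In a dense liquid $r\sim R$, so the gaps are of order $1/R$, and they tolerate a dressing up to $\delta\sim R^{-1/2}$. For $\eta\sim R^{-2}$, the central level has width $O(R^{-2})$, and the gaps stay open until $r\sim R^2/\sqrt{\ln R}$, far into the gas.

\section{Hall conductivity of the infinite fluid}

An infinite thermal fluid has no largest void. Wave packets placed in large polarized voids then fill both gaps, and Theorem~\ref{th:gap} no longer applies. We now show that these states are localized and leave $\sigma_{xy}$ unchanged. The same argument covers rare regions where the spins fluctuate strongly.

\subsection{Mobility gaps}

Tile the plane with rhombic blocks of $r\times r$ unit cells, with $r\ge1/\epsilon$. Let the pair $(\mv,\{\Sp_i\})$ be random, and stationary and ergodic under block translations. We assume the bound $\epsilon$ of Eq.~(\ref{eq:texture}) everywhere. The $V_i$ are uniform in $[-w,w]$, with $w>0$, and independent of each other and of the texture.

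Fix $0<\lambda\le r^{-2}$. A block $B$ is \emph{good} if the bound $\delta$ of Eq.~(\ref{eq:texture}) holds on its sites and
\[
\int_B\big(\tfrac12|\nabla g|^2+bg^2\big)\ge\lambda\int_Bg^2\quad\text{for all }g .
\]
Otherwise it is \emph{bad}, and its spins may be arbitrary.

\begin{theorem}
\label{th:fluid}
Suppose that, for every $k$, any $k$ given blocks are all bad with probability at most $q^k$. There is an absolute constant $c_0$ such that, if $\Delta\ge8C_0\eta$ and $q\le c_0w^5$, the following holds for $\Delta/4\le|E_F+1|\le3\Delta/4$. The Green function $G=(H-E_F-i\nu)^{-1}$ obeys
\begin{equation}
\mathbb E\,\|G(x,y)\|^{1/2}\le C\Delta^{-1/2}e^{-c\Delta|x-y|}\quad\text{for all }\nu\ne0,
\label{eq:FM}
\end{equation}
and $\sigma_{xy}={\rm sgn}(E_F+1)$ with probability one.
\end{theorem}

Equation~(\ref{eq:FM}) is the standard fractional-moment criterion for a mobility gap \cite{AM}. The proof adapts the resolvent and resampling techniques of Refs.~\cite{ASFH,AENSS}. Cutting out the bad blocks would create edge states in the gap, so we repair them with fictitious flux instead.

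\begin{proof}
\emph{Step 1: repair.} On each bad block, add to $b$ the smallest constant that is at least $\epsilon^2/2+\lambda$ and has total flux in $2\pi\mathbb Z$. Since $\lambda\le r^{-2}\le\epsilon^2$, the new field obeys $|b'|\le10\epsilon^2$. It is at least $\lambda$ on bad blocks, so summing over blocks gives $\lambda[b']\ge\lambda$.

The added flux is a multiple of $2\pi$. It can therefore be produced by changing phases only on bonds shared by hexagons that overlap the block, following a spanning tree of these hexagons. On all kagome bonds with an end within distance $2$ of a bad block, replace $H_{++}$ by $H_{b'}$ and set $H_{+-}=H_{-+}=0$. Call the result $H'$.

The remaining bonds obey Eq.~(\ref{eq:bond}), so $H'$ is admissible for $b'$ whatever the $V_i$. By Theorem~\ref{th:gap}, it has $\sigma_{xy}={\rm sgn}(E_F+1)$, and its spectrum is at least $\Delta/8$ away from $E_F$. The Combes--Thomas estimate \cite{AW} then bounds its Green function in every realization:
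\[
\|G'(x,y)\|^{1/2}\le\Gamma(x,y)\equiv C\Delta^{-1/2}e^{-2\gamma|x-y|},\qquad\gamma=c\Delta .
\]
Assigning each modified bond to one nearby bad block, we write $H=H'+\sum_{B\,\rm bad}K_B$. The term $K_B$ is bounded, independent of $V$, and supported on the set $\Lambda_B$ of sites within distance $3$ of $B$. We make all these choices by translation-covariant rules.

\emph{Step 2: removing one bad block.} For $\tau\in[0,1]$ and a set $\Set$ of bad blocks, let $G_\Set$ be the Green function of $H'+\tau\sum_{B\in\Set}K_B$. Fix $y$ and put $M_\Set(x)=\mathbb E_V\|G_\Set(x,y)\|^{1/2}$, where only the impurities are averaged.

We use the standard a priori bound: the average of $\|G_\Set(u,v)\|^{1/2}$ over $V_u$ and $V_v$ alone is at most $Cw^{-1/2}$, whatever the rest of the Hamiltonian \cite{AM}. With two orbitals per site, it follows from the weak-$L^1$ bound for dissipative operators \cite{AENSS} by integrating over $V_u+V_v$.

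For $B\in\Set$, let $\hat G$ be obtained from $G_{\Set\setminus B}$ by replacing the potentials on $\Lambda_B$ with independent copies $\hat V$. Then
\[
G_\Set=\hat G-G_\Set\,(\tau K_B+V-\hat V)\,\hat G .
\]
The operator $\hat G$ has the same law as $G_{\Set\setminus B}$, and it does not depend on the original potentials in $\Lambda_B$. We use the subadditivity of the square root and average over those potentials first. For $u\in\Lambda_B$, this gives
\[
M_\Set(u)\le Cw^{-1/2}\sum_{v\in\Lambda_B}M_{\Set\setminus B}(v).
\]
Inserting this into $G_\Set=G'-\tau\sum_{B\in\Set}G'K_BG_\Set$, we find
\begin{equation}
M_\Set(x)\le\Gamma(x,y)+Cw^{-1/2}\sum_{B\in\Set}\ \sum_{u,v\in\Lambda_B}\Gamma(x,u)\,M_{\Set\setminus B}(v).
\label{eq:iter}
\end{equation}

\emph{Step 3: iteration.} Start from the set of all bad blocks and iterate Eq.~(\ref{eq:iter}). The term of order $k$ involves $k$ \emph{distinct} bad blocks, so averaging over textures yields a factor $q^k$. By the triangle inequality we can extract $e^{-\gamma|x-y|}$ from each term. This costs $e^{C\gamma r}\le C$ per block, because $\Delta\le1/r$. Each step then contributes at most
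\[
Cq\,w^{-1/2}\,r^2\sum_u\Gamma(x,u)\,e^{\gamma|x-u|}\le Cq\,w^{-1/2}\Delta^{-9/2}\le Cq\,w^{-5}\le\tfrac12 ,
\]
where we used $w\le\Delta$ and chose $c_0$ small. The remainder after $k$ steps is at most $2^{-k}|\nu|^{-1/2}$, which tends to zero. Summing the series proves Eq.~(\ref{eq:FM}), uniformly in $\tau$.

\emph{Step 4: Hall conductivity.} Equation~(\ref{eq:FM}) implies that $E_F$ is almost surely not an eigenvalue, and that $\mathbb E\|P(x,y)\|$ decays exponentially \cite{AG}, again uniformly in $\tau$. By Sec.~\ref{sec:model}, $\sigma_{xy}$ is an integer invariant under translations. By ergodicity it is almost surely equal to its average, which is continuous in $\tau$. It therefore takes the same value for $H$ ($\tau=1$) as for $H'$ ($\tau=0$).
\end{proof}

\subsection{The hard-core skyrmion fluid}

These hypotheses can be checked for the simplest equilibrium fluid. Take identical skyrmions of radius $R$, with $b\ge0$, on a polarized background. Let their centers follow a Gibbs state of hard discs with fugacity $z$. We set $w=R^{-2}$ and allow any dressing with $\delta\le1/R$, the joint ensemble being stationary and ergodic.

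\begin{corollary}
\label{cor:hard}
Let $\zeta=\min(zR^2,1)$. If $R\ge C_\kappa$ and $\zeta\ge C_\kappa(\ln R/R)^2$, the conclusions of Theorem~\ref{th:fluid} hold with $\Delta=c_\kappa\sqrt\zeta/(R\ln R)$.
\end{corollary}

\begin{proof}
Call \emph{core} of a block the set of its points farther than $R$ from its boundary. By Lemma~\ref{lem:cell}, a block whose core contains a center is good for any $\lambda\le c_\kappa/[r^2\ln(4r/R)]$.

For $r\ge CR$, each core contains at least $cr^2/R^2$ test discs of radius $R$ that are more than $2R$ from each other and from the exterior of the core. Fix all centers outside the cores of $k$ given blocks. The probability that these cores are empty is the inverse of their partition function. Each test disc can independently hold zero or one center, so this partition function is at least $(1+\pi zR^2)^{ckr^2/R^2}$. We may thus take $q=\exp(-c\zeta r^2/R^2)$.

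The choice $r=\lceil CR\sqrt{\ln R/\zeta}\,\rceil$ ensures that $q\le c_0R^{-10}=c_0w^5$. In the stated range of $\zeta$ we have $\ln(4r/R)\le C\ln R$, so the stated $\Delta$ is allowed. Finally, $\eta\le(\kappa^2+2)/R^2$, so the lower bound on $\zeta$ gives $\Delta\ge8C_0\eta$.
\end{proof}

There is no upper limit on $z$, and at small $z$ the packing fraction is $\pi zR^2$ to leading order. Exactly quantized plateaus therefore exist in the solid, in the liquid and in a gas whose packing fraction vanishes as $R$ grows.

\section{Landau levels at low doping}

We finally return to the bottom of the band, where Ref.~\cite{Source} saw the Landau levels fade in the gas. Let $\rho=Q/N_c$. A uniform field would give levels separated by $\hbar\omega_c=2\pi\rho/\sqrt3$. The number of states below a given energy would then oscillate about its zero-field value with amplitude $Q/2$.

Consider a periodic sample with $w=0$, and with $\Sp_i=\hat{\mathbf z}$ outside $Q$ discs of radius $R\ge1$. The spins inside the discs are arbitrary. The centers are at least $\ell$ apart, and $\LL=\ln(\ell/R)$ measures the dilution. Let $\E=H+4$, and let $\E_0$ be the same operator for spinless electrons on the clean lattice. We denote by $\mathcal N(e)$ and $\mathcal N_0(e)$ their numbers of eigenvalues up to $e$.

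\begin{theorem}
\label{th:low}
(i) If $\LL\ge C$, every eigenvalue $e$ of $\E_0$ is within $C\big(\sqrt{e\rho/\LL}+\rho/\LL\big)$ of the spectrum of $\E$.\\
(ii) Fix $K\ge1$ and let $\LL\ge C_K$. In sufficiently large samples of given $\rho$, $R$ and $\ell$, for all $e\le K\rho$,
\[
0\le\mathcal N_0(e)-\mathcal N(e)\le C_K\,Q\,\LL^{-1/3}.
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be a Bloch eigenstate of $\E_0$ with energy $e_0$ and unit weight per cell. The quadratic form of $\E_0$ is $\sum_{\langle ij\rangle}|\varphi_i-\varphi_j|^2$, so $|\varphi_i|\le1$ and $|\varphi_i-\varphi_j|^2\le e_0$ on each bond.

Let $\vartheta$ vanish in the discs, equal $\ln(s/R)/\ln(\ell/2R)$ at distance $R\le s\le\ell/2$ from a center, and equal $1$ elsewhere. Since $Q\ell^2\le CN_c$,
\begin{equation}
\sum_{\langle ij\rangle}(\vartheta_i-\vartheta_j)^2\le CQ/\LL,\qquad \sum_i(1-\vartheta_i)^2\le CN_c/\LL^2 .
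\label{eq:cut}
\end{equation}
The Kondo term annihilates the spin-up state $\psi=\vartheta\varphi$. For any state $u$ with spin-up component $g$,
\[
\langle u,(\E-e_0)\psi\rangle=\sum_{\langle ij\rangle}(\vartheta_i-\vartheta_j)\big[(g_i-g_j)^*\varphi_j+g_j^*(\varphi_j-\varphi_i)\big].
\]
The Kondo term is non-negative, so by the Cauchy--Schwarz inequality the squared modulus of this sum is at most $C(Q/\LL)\langle u,(\E+e_0)u\rangle$. Choose $u=(\E+e_0)^{-1}(\E-e_0)\psi$, or $u=\psi$ if $e_0=0$. This gives
\begin{equation}
\Big\langle\psi,\frac{(\E-e_0)^2}{\E+e_0}\,\psi\Big\rangle\le\frac{C\rho}{\LL}\,N_c .
\label{eq:quasi}
\end{equation}
As $\|\psi\|^2\ge N_c/2$, some eigenvalue $e'$ of $\E$ obeys $(e'-e_0)^2\le C(\rho/\LL)(e'+e_0)$. This proves (i).

For (ii), put $\beta=\rho\LL^{-1/3}$. By Eqs.~(\ref{eq:cut}) and (\ref{eq:quasi}), a normalized spin-up Bloch state with $e_0\le e-\beta$ has weight at most $C_K\LL^{-1/3}$ on the eigenstates of $\E$ above $e$. Summing over these orthonormal states,
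\[
\mathcal N(e)\ge\big(1-C_K\LL^{-1/3}\big)\,\mathcal N_0(e-\beta).
\]
The clean density of states is bounded near the band bottom. In large samples we thus have $\mathcal N_0(e)\le C_KQ$ and $\mathcal N_0(e)-\mathcal N_0(e-\beta)\le C\beta N_c$, which gives the second inequality.

For the first one, drop the Kondo term inside the discs. The two spin directions then decouple:
\[
\E\ge\E_0\oplus(\E_0+J_K\mathbf 1_{\rm out}).
\]
From any site of a disc, a straight lattice line reaches the exterior in at most $CR$ steps. The Cauchy--Schwarz inequality along these lines shows that the second block is at least $c/R^2$. This exceeds $K\rho\le CK/\ell^2$ for large $\LL$, so $\mathcal N(e)\le\mathcal N_0(e)$ by the min-max principle.
\end{proof}

In a large dilute sample, any gap within the first few $\hbar\omega_c$ is therefore $O(\hbar\omega_c/\sqrt{\LL})$, and the Landau staircase is flattened. This holds for every arrangement, including the triangular crystal. Dilution alone removes these levels, without help from positional disorder.

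Part (i) also applies at the Dirac point, where it limits any gap to $C\sqrt{\rho/\LL}$. For evenly spread skyrmions, with $r\sim\ell\sim\rho^{-1/2}$, this matches Eq.~(\ref{eq:gapgas}). Our lower bound is then optimal up to a constant, including the logarithm.

\section{Conclusion and perspectives}

We have shown that a skyrmion fluid can support an exactly quantized topological Hall effect. Around the Dirac filling of the kagome lattice, the fluid produces a Landau level with two states per skyrmion, flanked by plateaus at $\sigma_{xy}=\pm e^2/h$. The quantization persists in the thermodynamic limit and in the dilute gas. This goes beyond the rounded steps that Ref.~\cite{Source} found in finite samples of the dense liquid. The levels at low doping behave differently, and we have confirmed that they cannot survive strong dilution.

The scope of these results should be kept in mind. Our constants are independent of the system size, of the arrangement and of $J_K\ge6t$, but we have not evaluated them. The theorems thus apply to large skyrmions and weak canting, and they do not certify the particular couplings simulated in Ref.~\cite{Source}. The hypothesis of Theorem~\ref{th:fluid} has been verified for the hard-core fluid, and not for the Gibbs state of the microscopic spin Hamiltonian. Whether the low-doping steps of the dense liquid become exact plateaus remains open.

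A simple estimate suggests that the Dirac level is nevertheless worth examining in that model. At its density of 31 skyrmions in $48^2$ cells, a uniform field would give a Dirac gap $(\sqrt3\Phi)^{1/2}t\approx0.38t$, against a spacing $\Phi t/\sqrt3\approx0.05t$ at low doping. It would be interesting to follow the two plateaus at $n=1/6\pm n_{\rm Sk}$ upon heating, up to the regime where the chirality of the spin liquid dominates and Ref.~\cite{Source} finds a single quantized value at $n=1/6$.

\begin{thebibliography}{99}
\bibitem{Nagaosa} N. Nagaosa and Y. Tokura, Nat. Nanotechnol. \textbf{8}, 899 (2013).
\bibitem{Hamamoto} K. Hamamoto, M. Ezawa, and N. Nagaosa, Phys. Rev. B \textbf{92}, 115417 (2015).
\bibitem{Lado} J. L. Lado and J. Fern\'andez-Rossier, Quantum anomalous Hall effect in graphene coupled to skyrmions, arXiv:1505.00732.
\bibitem{Gobel} B. G\"obel, A. Mook, J. Henk, and I. Mertig, New J. Phys. \textbf{19}, 063042 (2017).
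\bibitem{Huang} P. Huang \textit{et al.}, Nat. Nanotechnol. \textbf{15}, 761 (2020).
\bibitem{Rosales} H. D. Rosales, F. A. G\'omez Albarrac\'in, P. Pujol, and L. D. C. Jaubert, Phys. Rev. Lett. \textbf{130}, 106703 (2023).
\bibitem{Source} F. A. G\'omez Albarrac\'in, H. D. Rosales, M. Udagawa, P. Pujol, and L. D. C. Jaubert, From chiral spin liquids to skyrmion fluids and crystals, and their interplay with itinerant electrons, arXiv:2311.08468.
\bibitem{Chinellato} L. M. Chinellato, F. A. G\'omez Albarrac\'in, C. D. Batista, and P. S. Cornaglia, Tunable emergent gauge fields from skyrmions in a quasicrystalline lattice, arXiv:2607.07948.
\bibitem{Jena} S. Jena \textit{et al.}, Topological Hall plateau in quasi-2D kagome magnet YMn$_6$Sn$_6$, arXiv:2607.00150.
\bibitem{AC} Y. Aharonov and A. Casher, Phys. Rev. A \textbf{19}, 2461 (1979).
\bibitem{Kailasvuori} J. Kailasvuori, Pedestrian index theorem \`a la Aharonov--Casher for bulk threshold modes in corrugated multilayer graphene, arXiv:0904.3807.
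\bibitem{Kawarabayashi} T. Kawarabayashi, Y. Hatsugai, and H. Aoki, Phys. Rev. Lett. \textbf{103}, 156804 (2009).
\bibitem{Rozenblum} G. Rozenblum and N. Shirokov, Infiniteness of zero modes for the Pauli operator with singular magnetic field, arXiv:math-ph/0501059.
\bibitem{BeckerHan} S. Becker and R. Han, Density of states and delocalization for discrete magnetic random Schr\"odinger operators, arXiv:2004.06189.
\bibitem{Streda} P. St\v{r}eda, J. Phys. C \textbf{15}, L717 (1982).
\bibitem{ASS} J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. \textbf{159}, 399 (1994).
\bibitem{AG} M. Aizenman and G. M. Graf, J. Phys. A \textbf{31}, 6783 (1998).
\bibitem{EGS} A. Elgart, G. M. Graf, and J. H. Schenker, Commun. Math. Phys. \textbf{259}, 185 (2005).
\bibitem{Richter} T. Richter and H. Schulz-Baldes, J. Math. Phys. \textbf{42}, 3439 (2001).
\bibitem{Mielke} A. Mielke, J. Phys. A \textbf{24}, 3311 (1991).
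\bibitem{Hatsugai} Y. Hatsugai, T. Fukui, and H. Aoki, Phys. Rev. B \textbf{74}, 205414 (2006).
\bibitem{Rauch} J. Rauch and M. Taylor, J. Funct. Anal. \textbf{18}, 27 (1975).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{ASFH} M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. \textbf{224}, 219 (2001).
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. \textbf{163}, 343 (2006).
\bibitem{AW} M. Aizenman and S. Warzel, \textit{Random Operators: Disorder Effects on Quantum Spectra and Dynamics} (American Mathematical Society, Providence, 2015).
\end{thebibliography}

\end{document}
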